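\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\per}{per}

\title[Rational homology spheres and their bass notes]{Hyperbolic rational homology spheres and their coexact bass notes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

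\begin{abstract}
We prove that the first eigenvalues of the Laplacian on coexact $1$-forms of hyperbolic rational homology $3$-spheres are dense in an interval $[0,c]$. The same holds for closed arithmetic $3$-orbifolds with vanishing first Betti number. More generally, every finite list of numbers in $[0,c]$ can be approximated by the bottom of such a spectrum.
\end{abstract}

\maketitle

\section{Introduction}

Given a class of locally symmetric spaces and a natural operator on them, Sarnak \cite{Sarnak} has asked for a description of the \textbf{bass note spectrum}: the closure of the set of lowest eigenvalues. A basic question is whether this set contains an interval, as the Markov spectrum contains Hall's ray. For the Laplacian on functions it does, for arithmetic surfaces by work of Magee \cite{Magee} and for arithmetic $3$-orbifolds by work of Hide, Petri, Roig Sanchis and Thomas \cite{HPRT}.

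This paper answers the question for the Laplacian on coexact $1$-forms in dimension three. For a closed connected orientable hyperbolic $3$-manifold or $3$-orbifold $Y$, we denote the eigenvalues of this operator by
\[
0<\lambda_1^*(Y)\leq\lambda_2^*(Y)\leq\ldots
\]
We are interested in the case $b_1(Y)=0$, where there are no harmonic $1$-forms and $\lambda_1^*(Y)$ is the lowest eigenvalue on all coclosed $1$-forms. This is the case that matters in gauge theory: Lin and Lipnowski \cite{LL1} showed that a hyperbolic rational homology sphere with $\lambda_1^*>2$ is an $L$-space.

The coexact spectrum of $\HH^3$ contains $0$, so large embedded balls force $\lambda_1^*$ to be small. It is therefore not clear that the bass notes accumulate anywhere but at $0$. That they do was proved by Abdurrahman, Adve, Giri, Lowe and Zung \cite{AAGLZ}. Lin and Lipnowski \cite{LL2} have since located several limit points numerically and found arithmetic examples. To our knowledge, it has remained open whether the bass note spectrum contains an interval. Set
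\begin{align*}
\mathbf{Bass}^*(\mathrm{QHS})&=\{\lambda_1^*(Y):Y\text{ a hyperbolic rational homology $3$-sphere}\},\\
\mathbf{Bass}^*(\mathrm{Arith})&=\{\lambda_1^*(Y):Y\text{ a closed arithmetic hyperbolic $3$-orbifold, }b_1(Y)=0\}.
\end{align*}
Both sets are countable, because of Mostow rigidity. Our main result is:

\begin{thm}\label{thm_main1}
There exists $c>0$ such that
\[
[0,c]\subset\overline{\mathbf{Bass}^*(\mathrm{QHS})}\qquad\text{and}\qquad[0,c]\subset\overline{\mathbf{Bass}^*(\mathrm{Arith})}.
\]
\end{thm}

It suffices to use the covers of a single space. Among them, we can prescribe the whole bottom of the spectrum.

\begin{thm}\label{thm_main2}
There exist a closed orientable hyperbolic $3$-manifold $M$ and constants $c,C>0$ with the following properties.
\begin{enumerate}
\item For all $t\in[0,c]$ and $V\geq C$, there is a connected finite cover $Y\to M$ with
\[
b_1(Y)=0,\qquad\vol(Y)\leq V\qquad\text{and}\qquad|\lambda_1^*(Y)-t|\leq C/V.
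\]
\item For all $k\geq1$, all $0\leq t_1\leq\ldots\leq t_k\leq c$ and all $\eps>0$, there is a connected finite cover $Y\to M$ with
\[
b_1(Y)=0,\qquad|\lambda_j^*(Y)-t_j|<\eps\ \text{ for }j\leq k\qquad\text{and}\qquad\lambda_{k+1}^*(Y)\geq4c.
\]
\end{enumerate}
There is also a closed orientable arithmetic hyperbolic $3$-orbifold $M$ with these properties.
\end{thm}

The constant $c$ does not depend on $k$. So every non-empty closed subset of $[0,c]$ is a Hausdorff limit of sets of coexact eigenvalues below $4c$.

We do not determine the entire bass note spectrum. Our constant $c$ comes from a compactness argument and is not explicit. Moreover, our arithmetic examples are orbifolds, and we do not know whether arithmetic manifolds would suffice.

The space $M$ is supplied by the following proposition, which gives control of twisted cohomology for all representations of a given group at once. Throughout, a \textbf{representation} is an orthogonal representation on a real Hilbert space.

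\begin{prp}\label{prp_main}
Let $\Lambda$ be a finitely presented group, let $g_1,\ldots,g_r\in\Lambda$ with $r\geq1$, and let $\sigma_1,\ldots,\sigma_r\in\{\pm1\}$. For a representation $\calH$ of $\Lambda$, write
\[
\calH^\sigma=\{v\in\calH:g_iv=\sigma_iv\text{ for }i=1,\ldots,r\}.
\]
There exist a cocompact lattice $\Gamma<\PSL(2,\CC)$, a surjection $\phi:\Gamma\to\Lambda$ and an element $\tau\in\ker\phi$ such that, for every representation $\calH$ of $\Lambda$, we have an exact sequence
\[
0\longrightarrow H^1(\Lambda,\calH)\xrightarrow{\ \phi^*\ }H^1(\Gamma,\calH)\xrightarrow{\ [u]\mapsto u(\tau)\ }\calH^\sigma\longrightarrow0.
\]
The lattice can be chosen to be torsion free. Alternatively, it can be chosen to be arithmetic.
\end{prp}

\subsection{Further notes and references}

Our starting point is the method of \cite{HPRT}. There, the covers factor through a fixed quotient of the lattice, so that they locally resemble an intermediate cover instead of $\HH^3$. The bass note is then moved in small steps by switching between double covers. Switching was introduced for surfaces in \cite{Magee}, following work of Alon and Wei \cite{AlonWei} on regular graphs. Several eigenvalues of a regular graph were prescribed simultaneously by Dong and McKenzie \cite{DongMcKenzie}. Like them, we combine localized eigenvectors that lie far apart.

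Zung \cite{Zung} has constructed Riemannian $3$-manifolds that expand in every degree. Upper bounds on bass notes of hyperbolic $3$-orbifolds can be found in \cite{BMP}.

Two of our tools adapt known techniques. Surgery on a hyperbolic knot in a prescribed homotopy class was used by Boileau and Wang \cite{BoileauWang} to build degree one maps. Passing to a limiting representation in order to turn vanishing of cohomology into a spectral gap is familiar from the study of property (T), see \cite{Shalom,BaderSauer}.

\subsection{Organization and proof strategy}

The quotient used in \cite{HPRT} is virtually free. The resulting covers are glued along graphs with many cycles, and these cycles contribute to $b_1$. We use a different quotient $\Lambda$, built from a Kazhdan group and two involutions. It is described in Section \ref{sec_prelim}, along with our covers $Y_A$. These are double covers of a common base, indexed by the subsets $A$ of a finite set that is divided into rows.

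Proposition \ref{prp_main} is proved in Section \ref{sec_topology}. In Section \ref{sec_gaps} we deduce that $b_1(Y_A)$ is the number of rows contained in $A$, and that $Y_A$ has a uniform spectral gap if $A$ contains at most half of each row.

We then start with a full row, for which the lowest eigenvalue is $0$, and remove its points one at a time until half are left. Each removal is a switching in a ball of bounded radius. To fill an interval, we only need that no step raises the eigenvalue by much. Since we may choose which point to remove, the pigeonhole principle can take the place of the delocalization estimates of \cite{Magee,HPRT}. This is done in Section \ref{sec_flattening}. In Section \ref{sec_bass} we prove the theorems, using one row for each eigenvalue that we want to prescribe.

\section{Preliminaries}\label{sec_prelim}

\subsection{Spectral theory}

Let $\Gamma<\PSL(2,\CC)$ be a cocompact lattice and $Y=\Gamma\backslash\HH^3$. Forms on $Y$ are $\Gamma$-invariant forms on $\HH^3$, so manifolds and orbifolds can be treated together. We write
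\[
0\leq\mu_1(Y)\leq\mu_2(Y)\leq\ldots
\]
for the eigenvalues of the Hodge Laplacian $\Delta$ on \emph{all} $1$-forms. By the Hodge decomposition, this list consists of $b_1(Y)$ zeros, the positive eigenvalues on functions (whose eigenforms are exact) and the numbers $\lambda_j^*(Y)$.

The Bochner formula expresses the quadratic form of $\Delta$ as
\begin{equation}\label{eq_bochner}
\calE(\alpha,\beta)=\langle d\alpha,d\beta\rangle+\langle d^*\alpha,d^*\beta\rangle=\langle\nabla\alpha,\nabla\beta\rangle-2\langle\alpha,\beta\rangle.
\end{equation}
Suppose that $\Delta\alpha=\mu\alpha$ and that $J$ is a Lipschitz function. Comparing $\calE(J\alpha,J\alpha)$ with $\calE(\alpha,J^2\alpha)$ gives the localization formula
\begin{equation}\label{eq_IMS}
\calE(J\alpha,J\alpha)=\mu\norm{J\alpha}^2+\int_Y|dJ|^2|\alpha|^2.
\end{equation}

\subsection{Cocycles}\label{sec_cocycles}

Let $\calH$ be a representation of a group $G$. A \textbf{cocycle} is a map $u:G\to\calH$ with $u(gh)=u(g)+g\,u(h)$, and $H^1(G,\calH)$ is the space of cocycles modulo the \textbf{coboundaries} $g\mapsto gv-v$.

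Let $G_0$ be the kernel of the representation. Coboundaries vanish on $G_0$, and every cocycle satisfies
\begin{equation}\label{eq_kernel}
u(hh')=u(h)+u(h')\quad\text{and}\quad u(ghg^{-1})=g\,u(h)\qquad\text{for }h,h'\in G_0,\ g\in G.
\end{equation}
Hence $u$ vanishes on the torsion elements of $G_0$. Also, if $u$ vanishes on a subset of $G_0$, then it descends to the quotient of $G$ by the normal closure of that subset.

\subsection{Equivariant forms}\label{sec_equivariant}

Fix a point $o\in\HH^3$ and let $\calH$ be a representation of $\Gamma$. An $\calH$-valued form $\alpha$ on $\HH^3$ is \textbf{equivariant} if $\gamma^*\alpha=\gamma\cdot\alpha$ for all $\gamma\in\Gamma$. Its $L^2$-norm is taken over a fundamental domain. If $\Omega$ is a finite $\Gamma$-set, then the forms on the cover $\Gamma\backslash(\HH^3\times\Omega)$ are the equivariant $\RR^\Omega$-valued forms. By Shapiro's lemma, the first Betti number of this cover is $\dim H^1(\Gamma,\RR^\Omega)$.

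A smooth closed equivariant $1$-form $\alpha$ defines a cocycle $u_\alpha(\gamma)=\int_o^{\gamma o}\alpha$.

\begin{lem}\label{lem_harmonic}
If $d\alpha=0$, $d^*\alpha=0$ and $u_\alpha$ is a coboundary, then $\alpha=0$.
\end{lem}

\begin{proof}
If $u_\alpha(\gamma)=\gamma v-v$, then $f(\xi)=v+\int_o^\xi\alpha$ is an equivariant function with $df=\alpha$. Integration by parts on the compact quotient gives $\norm{\alpha}^2=\langle f,d^*\alpha\rangle=0$.
\end{proof}

\subsection{The group}

Let $Q=\SL(3,\ZZ)$. This group is finitely presented, and both $Q$ and $Q\times Q$ have property (T). We use two consequences, for which we refer to \cite[Sections 1.1 and 2.12]{BHV}. First, $H^1(Q\times Q,\calH)=0$ for every representation $\calH$. Second, given generators $g_1,\ldots,g_{r-1}$ of $Q$, there is a $\kappa_0>0$ such that
\begin{equation}\label{eq_kazhdan}
\sum_{i<r}\norm{g_iv-v}^2\geq\kappa_0\norm{v-\bar v}^2
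\end{equation}
for every vector $v$ in every representation of $Q$. Here $\bar v$ is the orthogonal projection of $v$ onto the invariant vectors.

Outside of Section \ref{sec_topology}, $\Lambda$ will be the finitely presented group
\[
\Lambda=\big((Q\times Q)\ast\langle s\rangle\big)\times\langle z\rangle,
\]
where $s$ and $z$ have order two. We call a representation of $\Lambda$ \textbf{admissible} if $(s-1)(z+1)$ acts as $0$. In other words, $s$ fixes every vector that $z$ fixes.

\begin{lem}\label{lem_admissible}
If $\calH$ is admissible, then $H^1(\Lambda,\calH)=0$.
\end{lem}

\begin{proof}
Since $z$ is central, we may treat its two eigenspaces separately. Let $u$ be a cocycle. If $z$ acts as $-1$, then $u(zg)=u(gz)$ reads $2u(g)=u(z)-g\,u(z)$, so $u$ is a coboundary. If $z$ acts trivially, then so does $s$. Both are torsion elements, so $u$ descends to $Q\times Q$, where it is a coboundary.
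\end{proof}

\subsection{The model}\label{sec_model}

We apply Proposition \ref{prp_main} to $\Lambda$ with the following data. The elements $g_1,\ldots,g_{r-1}$ generate $Q\times\{1\}$ and have sign $+1$. The last element is $g_r=s$ and has sign $-1$. We fix the resulting $\Gamma$, $\phi$ and $\tau$, in either the torsion free or the arithmetic version, and set $M=\Gamma\backslash\HH^3$.

Let $X_1$ and $X_2$ be finite quotients of $Q$, and let $Q\times Q$ act on $X=X_1\times X_2$ by left multiplication. The sets $X_1\times\{y\}$ with $y\in X_2$ will be called \textbf{rows}. Each subset $A\subset X$ defines a transitive action of $\Lambda$ on $X\times\{\pm1\}$. The group $Q\times Q$ acts on the first coordinate, and
\[
z(x,e)=(x,-e),\qquad s(x,e)=\begin{cases}(x,-e)&\text{if }x\in A,\\(x,e)&\text{if }x\notin A.\end{cases}
\]
The associated permutation representation $\calH_A=\RR^{X\times\{\pm1\}}$ is admissible. We let $\Gamma$ act through $\phi$ and define
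\[
Y_A=\Gamma\backslash\big(\HH^3\times X\times\{\pm1\}\big)\qquad\text{and}\qquad B=\Gamma\backslash\big(\HH^3\times X\big).
\]
These are connected finite covers of $M$. The space $B$ does not depend on $A$, and $Y_A\to B$ has degree two. A constant is called \textbf{uniform} if it does not depend on $X_1$, $X_2$ or $A$.

\section{Some topological input}\label{sec_topology}

In this section we prove Proposition \ref{prp_main}, so $\Lambda$ is an arbitrary finitely presented group. We extend $g_1,\ldots,g_r$ to a list of generators $g_1,\ldots,g_n$. Let $F$ be the free group on $a_1,\ldots,a_n$, and let $w_1,\ldots,w_q\in F$, with $q\geq1$, normally generate the kernel of the map $F\to\Lambda$ that sends $a_i$ to $g_i$.

We will use the following two theorems.

\begin{thm}[Myers \cite{Myers}, Thurston \cite{Thurston}]\label{thm_myers}
Every non-empty link in a closed connected orientable $3$-manifold is homotopic to a link whose complement has a complete hyperbolic metric of finite volume. After excluding finitely many slopes on each cusp, all closed Dehn fillings of this complement are hyperbolic.
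\end{thm}

\begin{thm}[Hilden--Lozano--Montesinos--Whitten \cite{HLMW,HLM}]\label{thm_universal}
There is a cocompact arithmetic lattice $U<\PSL(2,\CC)$ such that every closed connected orientable $3$-manifold is homeomorphic to the underlying space of $\Gamma\backslash\HH^3$ for some subgroup $\Gamma<U$ of finite index.
\end{thm}

The lattice $U$ is the orbifold group of the Borromean rings with cone angles $\pi/2$.

\subsection{A graph manifold}

We first build a manifold whose cohomology detects $\calH^\sigma$. Let $\Sigma$ be a sphere with $2r$ holes, so that
\[
\pi_1(\Sigma\times S^1)=\langle b_1,b_1',\ldots,b_r,b_r'\mid b_1b_1'\cdots b_rb_r'=1\rangle\times\langle\tau_0\rangle.
\]
The boundary tori have coherently oriented bases $(b_i,\tau_0)$ and $(b_i',\tau_0)$. For each $i\leq r$, we glue the first of these to the second by
\[
b_i\mapsto(b_i')^{-\sigma_i},\qquad\tau_0\mapsto(b_i'\tau_0)^{\sigma_i}.
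\]
These maps have determinant $-1$, so the result is a closed orientable $3$-manifold. Let $M_0$ be its connected sum with $n-r$ copies of $S^1\times S^2$.

The group $G=\pi_1(M_0)$ is obtained from $\pi_1(\Sigma\times S^1)$ by adding generators $a_1,\ldots,a_n$ and relations
\[
a_ib_ia_i^{-1}=(b_i')^{-\sigma_i},\qquad a_i\tau_0a_i^{-1}=(b_i'\tau_0)^{\sigma_i}\qquad(i\leq r).
\]
Killing $\pi_1(\Sigma\times S^1)$ gives a retraction $G\to F$. We let $G$ act on representations of $\Lambda$ through $G\to F\to\Lambda$.

\begin{lem}\label{lem_graph}
For every representation $\calH$ of $\Lambda$, the map $u\mapsto(u|_F,u(\tau_0))$ is a bijection from the cocycles on $G$ to the pairs consisting of a cocycle on $F$ and a vector in $\calH^\sigma$.
\end{lem}

\begin{proof}
A cocycle amounts to a choice of values on the generators that is compatible with the relations. Write $v=u(\tau_0)$ and let $h_i$ denote the orthogonal operator $\sigma_ig_i$. By \eqref{eq_kernel}, the relations impose no condition on the vectors $u(a_i)$. On the other values they impose exactly
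\[
h_iu(b_i)=-u(b_i'),\qquad h_iv=u(b_i')+v,\qquad\sum_{i\leq r}\big(u(b_i)+u(b_i')\big)=0.
\]
The first two equations say that $u(b_i')=(h_i-1)v$ and $u(b_i)=(h_i^{-1}-1)v$. The third then becomes
\[
\sum_{i\leq r}(2-h_i-h_i^{-1})v=0.
\]
The inner product of the left hand side with $v$ is $\sum_i\norm{h_iv-v}^2$. So this equation holds if and only if $v\in\calH^\sigma$.
\end{proof}

\subsection{Drilling out the relations}

By Theorem \ref{thm_myers}, there is a link in $M_0$ with hyperbolic complement whose components represent the conjugacy classes of $w_1,\ldots,w_q\in F<G$. Let $N$ be its exterior. The map $\iota:\pi_1(N)\to G$ is surjective, and its kernel is normally generated by meridians.

For the $j$-th boundary torus, we choose generators $m_j,l_j$ of a peripheral subgroup such that $m_j$ is a meridian and $\iota(l_j)=w_j$. After inverting $m_j$ if necessary, $(m_j,l_j)$ is positively oriented for the boundary orientation. Both elements map to the identity in $\Lambda$.

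\begin{lem}\label{lem_linking}
There is a constant $C_0$ such that, for every representation $\calH$ of $\Lambda$ and every cocycle $u:\pi_1(N)\to\calH$,
\[
\Big|\sum_{j}\langle u(m_j),u(l_j)\rangle\Big|\leq C_0\sum_j\norm{u(m_j)}^2.
\]
\end{lem}

\begin{proof}
We first show that any two cocycles $u,u'$ satisfy
\begin{equation}\label{eq_reciprocity}
\sum_j\Big(\langle u(m_j),u'(l_j)\rangle-\langle u(l_j),u'(m_j)\rangle\Big)=0.
\end{equation}
Using a partition of unity, choose a smooth map $f$ from the universal cover of $N$ to $\calH$ with $f(\gamma\xi)=\gamma f(\xi)+u(\gamma)$. Choose $f'$ likewise for $u'$. The real $2$-form $\langle df\wedge df'\rangle$ is closed and descends to $N$, so its integral over $\partial N$ vanishes. The peripheral subgroups act trivially on $\calH$. Hence $df$ and $df'$ descend to closed $\calH$-valued forms on the $j$-th torus, whose periods are the values of $u$ and $u'$ on $m_j$ and $l_j$. The integral of $\langle df\wedge df'\rangle$ over that torus is thus the $j$-th term of \eqref{eq_reciprocity}, which proves the identity.

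Since $F$ is free, there is a homomorphism $\psi:F\to\pi_1(N)$ with $\iota\circ\psi=\mathrm{id}_F$. Let $\mathrm{pr}$ denote the composition $\pi_1(N)\to G\to F$. An element $\gamma$ acts on $\calH$ in the same way as $\psi(\mathrm{pr}(\gamma))$, so $u'=u\circ\psi\circ\mathrm{pr}$ is a cocycle. It satisfies $u'(m_j)=0$ and $u'(l_j)=u(\psi(w_j))$. By \eqref{eq_reciprocity} we have $\sum_j\langle u(m_j),u(\psi(w_j))\rangle=0$. Together with \eqref{eq_kernel}, this gives
\[
\sum_j\langle u(m_j),u(l_j)\rangle=\sum_j\big\langle u(m_j),u\big(\psi(w_j)^{-1}l_j\big)\big\rangle.
\]
The $q$ elements $\psi(w_j)^{-1}l_j$ lie in $\ker\iota$. So there is an $L$, independent of $\calH$ and $u$, such that each of them is a product of at most $L$ conjugates of the elements $m_i^{\pm1}$. By \eqref{eq_kernel} again,
\[
\norm{u(\psi(w_j)^{-1}l_j)}\leq L\max_i\norm{u(m_i)}.
\]
The lemma follows with $C_0=qL$.
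\end{proof}

\subsection{Dehn filling}

\begin{proof}[Proof of Proposition \ref{prp_main}]
Fill $N$ along the slopes $l_jm_j^p$, where the integer $p>C_0$ is large enough for the resulting manifold $M_1$ to be hyperbolic. Set $\Gamma=\pi_1(M_1)$. The surjection $\pi_1(N)\to\Lambda$ kills the filling slopes, so it induces a surjection $\phi:\Gamma\to\Lambda$. Let $\tau\in\ker\phi$ be the image of an element of $\iota^{-1}(\tau_0)$.

The cocycles on $\Gamma$ are the cocycles on $\pi_1(N)$ with $u(l_j)=-p\,u(m_j)$ for all $j$. For such a cocycle, Lemma \ref{lem_linking} yields
\[
p\sum_j\norm{u(m_j)}^2\leq C_0\sum_j\norm{u(m_j)}^2,
\]
and hence $u(m_j)=u(l_j)=0$ for all $j$. So the cocycles on $\Gamma$ are exactly the cocycles on $G$ that vanish on $w_1,\ldots,w_q$. By Lemma \ref{lem_graph}, these correspond to pairs consisting of a cocycle on $\Lambda$ and a vector $u(\tau)\in\calH^\sigma$. The cocycles pulled back from $\Lambda$ are the pairs whose second entry is $0$, and the coboundaries on $\Gamma$ are those pulled back from $\Lambda$. This proves the torsion free version.

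For the arithmetic version, Theorem \ref{thm_universal} provides a cocompact arithmetic lattice $\Gamma'$ such that $M_1$ is the underlying space of $\Gamma'\backslash\HH^3$. By Armstrong's theorem \cite{Armstrong}, $\pi_1(M_1)$ is the quotient of $\Gamma'$ by the subgroup generated by the elements with a fixed point in $\HH^3$. These elements have finite order. By Section \ref{sec_cocycles}, the groups $\Gamma'$ and $\Gamma$ therefore have the same cocycles with values in $\calH$. So we may replace $\Gamma$ by $\Gamma'$, the map $\phi$ by its composition with $\Gamma'\to\Gamma$, and $\tau$ by any preimage.
\end{proof}

\section{Uniform spectral gaps}\label{sec_gaps}

We return to the covers $Y_A$ of Section \ref{sec_model}. A row is called \textbf{heavy} if $A$ contains more than half of its points. The purpose of this section is to prove:

\begin{prp}\label{prp_gap}
There is a uniform constant $c_0>0$ for which the following hold.
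\begin{enumerate}
\item[(a)] $b_1(Y_A)$ is the number of rows contained in $A$.
\item[(b)] No exact eigenform of degree one on $Y_A$ has eigenvalue below $c_0$.
\item[(c)] If there are at most $k$ heavy rows, then $\mu_{k+1}(Y_A)\geq c_0$.
\end{enumerate}
\end{prp}

We will compare $\Delta$ with the quadratic form
\[
\calD(v)=\sum_{i<r}\norm{g_iv-v}^2+\norm{sv+v}^2.
\]
It is defined on every representation $\calH$ of $\Lambda$, and its null space is $\calH^\sigma$. For $y\in X_2$, define $v_y\in\calH_A$ by $v_y(x,e)=e$ if $x\in X_1\times\{y\}$ and $v_y(x,e)=0$ otherwise.

\begin{lem}\label{lem_discrete}
There is a uniform $\kappa>0$ such that $\calD(v)\geq\kappa\norm{v}^2$ whenever $v\in\calH_A$ is orthogonal to the vectors $v_y$ of all heavy rows.
\end{lem}

\begin{proof}
Let $\bar v$ be the projection of $v$ onto the $(Q\times\{1\})$-invariant vectors. Decompose it as $\bar v^++\bar v^-$, with $z\bar v^\pm=\pm\bar v^\pm$. Then $\bar v^-$ is a linear combination of the vectors $v_y$ of rows that are not heavy. At least half of each such row lies outside $A$, so
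\[
\norm{(s+1)\bar v}^2=4\norm{\bar v^+}^2+4\norm{\mathbf 1_{X\smallsetminus A}\,\bar v^-}^2\geq\norm{\bar v}^2.
\]
It follows that
\[
\norm{v}\leq\norm{(s+1)\bar v}+\norm{v-\bar v}\leq\norm{(s+1)v}+3\norm{v-\bar v}.
\]
By \eqref{eq_kazhdan}, we may take $\kappa=\min\{1/2,\kappa_0/18\}$.
\end{proof}

We view a $1$-form $\alpha$ on $Y_A$ as an equivariant $\calH_A$-valued form and define its \textbf{period} by
\[
\per(\alpha)=\int_o^{\tau o}\alpha\ \in\calH_A,
\]
where the integral is taken along the geodesic segment. Since $\tau$ acts trivially on $\calH_A$, exact forms have period $0$.

\begin{lem}\label{lem_compactness}
There is a uniform $c_0>0$ such that every non-zero $1$-form $\alpha$ on $Y_A$ in the span of the eigenforms with eigenvalue below $c_0$ satisfies
\[
\calD(\per(\alpha))<\kappa\norm{\per(\alpha)}^2.
\]
\end{lem}

\begin{proof}
Suppose not. Then for every $\nu\geq1$ there are a representation $\calH_\nu$ of the form $\calH_A$ and an equivariant $\calH_\nu$-valued form $\alpha_\nu$ of norm $1$, in the span of the eigenforms with eigenvalue below $1/\nu$, such that
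\begin{equation}\label{eq_contradiction}
\calD(\per(\alpha_\nu))\geq\kappa\norm{\per(\alpha_\nu)}^2.
\end{equation}
We have $\norm{\Delta^j\alpha_\nu}\leq1$ for all $j\geq0$. Apply interior elliptic estimates and the Sobolev inequality on a ball in $\HH^3$ to each coordinate of $\alpha_\nu$ in an orthonormal basis of $\calH_\nu$, and sum the squares. This bounds each derivative of $\alpha_\nu$ on each compact set, independently of $\nu$ and in particular of $\dim\calH_\nu$.

Fix a non-principal ultrafilter $\omega$ and let $\calH$ be the ultraproduct of the $\calH_\nu$. This is the Hilbert space of bounded sequences of vectors, modulo those whose norm tends to $0$ along $\omega$. It is a representation of $\Lambda$. It is admissible, because the identity $(s-1)(z+1)=0$ holds in every $\calH_\nu$.

Define an equivariant $\calH$-valued form $\alpha$ by letting its value on a tangent vector be the class of the sequence of values of the $\alpha_\nu$. The remainders in Taylor's formula for $\alpha_\nu$ and its derivatives are bounded independently of $\nu$. So $\alpha$ is smooth, and its derivatives are represented by those of the $\alpha_\nu$.

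The functions $|\alpha_\nu|^2$, $|d\alpha_\nu|^2$ and $|d^*\alpha_\nu|^2$ are equicontinuous on compact sets, so they converge along $\omega$ uniformly on a fundamental domain. As $\calE(\alpha_\nu,\alpha_\nu)\leq1/\nu$, we obtain
\[
\norm{\alpha}=1,\qquad d\alpha=0,\qquad d^*\alpha=0.
\]
Likewise, the Riemann sums for $\per(\alpha_\nu)$ converge uniformly in $\nu$. Hence $v=u_\alpha(\tau)$ is the class of the sequence $(\per(\alpha_\nu))_\nu$, and \eqref{eq_contradiction} gives $\calD(v)\geq\kappa\norm{v}^2$.

On the other hand, $[u_\alpha]\neq0$ by Lemma \ref{lem_harmonic}, and $H^1(\Lambda,\calH)=0$ by Lemma \ref{lem_admissible}. Proposition \ref{prp_main} then shows that $v$ is a non-zero element of $\calH^\sigma$. So $\calD(v)=0<\kappa\norm{v}^2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prp_gap}]
By Proposition \ref{prp_main} and Lemma \ref{lem_admissible}, we have $b_1(Y_A)=\dim\calH_A^\sigma$. A vector $v\in\calH_A$ satisfies $sv=-v$ exactly when it is odd in $e$ and supported on $A\times\{\pm1\}$. It is $(Q\times\{1\})$-invariant exactly when it is constant along rows. So the vectors $v_y$ of the rows contained in $A$ form a basis of $\calH_A^\sigma$. This proves (a).

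Take $c_0$ from Lemma \ref{lem_compactness}. The strict inequality in that lemma excludes forms of period $0$, which proves (b).

Finally, suppose there are at most $k$ heavy rows and $\mu_{k+1}(Y_A)<c_0$. Then the span of the first $k+1$ eigenforms contains a non-zero form whose period is orthogonal to the vectors $v_y$ of all heavy rows. For this form, Lemmas \ref{lem_discrete} and \ref{lem_compactness} contradict each other. This proves (c).
\end{proof}

\section{Flattening an eigenform}\label{sec_flattening}

For $x\in X$, let $o_x\in B$ be the image of $(o,x)$. Then
\begin{equation}\label{eq_distance}
\dist_B(o_x,o_{x'})=\min\{\dist(o,\gamma o):\gamma\in\Gamma,\ \gamma x=x'\}.
\end{equation}
We write $K(R)$ for the number of $\gamma\in\Gamma$ with $\dist(o,\gamma o)\leq R$.

We call the passage from $Y_A$ to $Y_{A\smallsetminus\{x\}}$ a \textbf{switching} at $x$. The next lemma says that this is a local operation.

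\begin{lem}\label{lem_local}
There is a uniform $R_0$ such that, for all $A,A'\subset X$, the double covers $Y_A$ and $Y_{A'}$ are isomorphic over the open set
\[
B_{A,A'}=\{\xi\in B:\dist_B(\xi,o_x)>R_0\text{ for all }x\in A\mathbin{\triangle}A'\}.
\]
\end{lem}

\begin{proof}
Let $O\subset\HH^3$ be an open ball around $o$, of radius $R_1$, whose $\Gamma$-translates cover $\HH^3$. The set $S=\{\gamma\in\Gamma:\gamma O\cap O\neq\emptyset\}$ is finite. The space $Y_A$ is assembled from the charts $O\times\{(x,e)\}$ using the identifications
\[
(\xi,(x,e))\longmapsto(\gamma\xi,\phi(\gamma)(x,e)),\qquad\gamma\in S,\quad\xi\in O\cap\gamma^{-1}O.
\]

For each $\gamma\in S$, fix a word for $\phi(\gamma)$ in $s$, $z$ and elements of $Q\times Q$. Let $T\subset Q\times Q$ be the finite set of images of final segments of these words, including the empty one. Applying a word one letter at a time, we see that $\phi(\gamma)(x,e)$ depends on $A$ only through $A\cap Tx$.

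For each $h\in T$, choose $\gamma_h\in\Gamma$ with $\phi(\gamma_h)=h$, and set
\[
R_0=R_1+\max_{h\in T}\dist(o,\gamma_ho).
\]
By \eqref{eq_distance}, the image of $O\times\{x\}$ in $B$ lies within distance $R_0$ of $o_{hx}$ for every $h\in T$. So if this image meets $B_{A,A'}$, then $A\cap Tx=A'\cap Tx$. The two covers are thus assembled in the same way over $B_{A,A'}$.
\end{proof}

In particular, a form on $Y_A$ that is supported over $B_{A,A'}$ can be transplanted to $Y_{A'}$ without changing its norm or its energy. We will regard functions on $B$ as functions on each $Y_A$.

\begin{prp}\label{prp_switch}
Let $K=K(2R_0+4)$. If $|A|\geq2K$, then there is an $x\in A$ such that
\[
\mu_1(Y_{A\smallsetminus\{x\}})\leq\mu_1(Y_A)+\frac{2K}{|A|}.
\]
\end{prp}

\begin{proof}
Let $\alpha$ be an eigenform of norm $1$ for $\mu_1(Y_A)$. For $x\in X$, let $m(x)$ be the integral of $|\alpha|^2$ over the preimage of the closed ball of radius $R_0+2$ around $o_x$. By \eqref{eq_distance}, a point of $B$ lies in at most $K$ of these balls. So $\sum_xm(x)\leq K$, and there is an $x\in A$ with
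\[
m(x)\leq K/|A|\leq1/2.
\]

Let $J$ be the function of $\dist_B(\cdot,o_x)$ that is $0$ up to $R_0+1$, is $1$ from $R_0+2$ on, and is linear in between. Then $\norm{J\alpha}^2\geq1-m(x)$ and $\int|dJ|^2|\alpha|^2\leq m(x)$. By Lemma \ref{lem_local}, we may use $J\alpha$ as a test form on $Y_{A\smallsetminus\{x\}}$. Now \eqref{eq_IMS} gives
\[
\mu_1(Y_{A\smallsetminus\{x\}})\leq\mu_1(Y_A)+\frac{m(x)}{1-m(x)}\leq\mu_1(Y_A)+\frac{2K}{|A|}.\qedhere
\]
\end{proof}

\section{The bass note spectrum of the set of rational homology spheres}\label{sec_bass}

Theorem \ref{thm_main1} follows from the two versions of Theorem \ref{thm_main2}(1), on taking the smaller of the two constants $c$. We prove Theorem \ref{thm_main2} for the space $M$ of Section \ref{sec_model}, with $c=c_0/4$.

\subsection{One eigenvalue}

\begin{prp}\label{prp_one}
Suppose that $|X_1|\geq4K$ and let $t\in[0,c]$. Then every row has a proper subset $A$ such that
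\[
t<\mu_1(Y_A)\leq t+\frac{4K}{|X_1|}.
\]
\end{prp}

\begin{proof}
Let $A_0$ be the whole row. By Proposition \ref{prp_gap}(a), $\mu_1(Y_{A_0})=0$. As long as $|A_i|>|X_1|/2$, Proposition \ref{prp_switch} lets us remove a point from $A_i$ to obtain a set $A_{i+1}$ with
\[
\mu_1(Y_{A_{i+1}})\leq\mu_1(Y_{A_i})+\frac{4K}{|X_1|}.
\]
When the process stops, no row is heavy, so $\mu_1\geq c_0>t$ by Proposition \ref{prp_gap}(c). Let $i$ be the first index with $\mu_1(Y_{A_i})>t$. Then $i\geq1$, and $A=A_i$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main2}(1)]
Let $X_2$ be trivial and $X_1=\SL(3,\ZZ/2^j\ZZ)$. Then $\vol(Y_A)=2|X_1|\vol(M)$, and $|X_1|$ is multiplied by $2^8$ when $j$ increases by one. Given a large $V$, take the largest $j$ for which this volume is at most $V$, so that $|X_1|\geq V/(2^9\vol(M))$.

Take $A$ from Proposition \ref{prp_one}. It contains no row, so $b_1(Y_A)=0$. For large $V$ we also have $\mu_1(Y_A)<c_0$. By Proposition \ref{prp_gap}(b), it follows that $\mu_1(Y_A)=\lambda_1^*(Y_A)$. This number is within $2^{11}K\vol(M)/V$ of $t$.
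\end{proof}

\subsection{Several eigenvalues}

\begin{proof}[Proof of Theorem \ref{thm_main2}(2)]
Let $R$ be a large parameter. Implied constants below are uniform, except that they may depend on $k$.

We first choose the cover. Set $D=2(R_0+R+1)$, and take finite quotients with
\[
|X_1|\geq\max\{R,4K\}\qquad\text{and}\qquad|X_2|>k\cdot K(D).
\]
For $y\in X_2$, put $Z_y=\{o_x:x\in X_1\times\{y\}\}\subset B$. By \eqref{eq_distance}, each $Z_y$ is within distance $D$ of at most $K(D)$ of these sets. So we can successively pick $y_1,\ldots,y_k$ such that the sets $Z_{y_j}$ are at distance more than $D$ from each other.

Proposition \ref{prp_one} gives proper subsets $A_j\subset X_1\times\{y_j\}$ with
\[
\theta_j:=\mu_1(Y_{A_j})=t_j+O(1/R).
\]
We take $R$ large enough that $\theta_j\leq c_0/3$ for all $j$, and set $A=A_1\cup\ldots\cup A_k$. This set contains no row and has at most $k$ heavy rows. Let $E$ be the span of the eigenforms on $Y_A$ with eigenvalue below $c_0$. By Proposition \ref{prp_gap}, we have $b_1(Y_A)=0$, the space $E$ consists of coexact forms, and $\dim E\leq k$. In particular, $\lambda_{k+1}^*(Y_A)\geq c_0=4c$.

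Next, we build $k$ approximate eigenforms on $Y_A$. Let $\alpha_j$ be an eigenform of norm $1$ on $Y_{A_j}$ with eigenvalue $\theta_j$. Let $J_j$ be the function of $\dist_B(\cdot,Z_{y_j})$ that is $1$ up to $R_0+1$, is $0$ from $R_0+R+1$ on, and is linear in between. Thus $|dJ_j|\leq1/R$.

By Lemma \ref{lem_local}, the form $(1-J_j)\alpha_j$ can be transplanted to $Y_\emptyset$. Since $\mu_1(Y_\emptyset)\geq c_0$, formula \eqref{eq_IMS} gives
\[
(c_0-\theta_j)\,\norm{(1-J_j)\alpha_j}^2\leq R^{-2}.
\]
Hence $\norm{J_j\alpha_j}=1+O(1/R)$.

Lemma \ref{lem_local} also identifies $Y_{A_j}$ with $Y_A$ over a neighborhood of the support of $J_j$. So we can view
\[
\beta_j=J_j\alpha_j/\norm{J_j\alpha_j}
\]
as a form on $Y_A$. These forms have disjoint supports. By \eqref{eq_IMS}, they satisfy $\calE(\beta_j,\beta_j)\leq c_0/2$ for large $R$.

Let $P$ be the orthogonal projection onto $E$. Every $\beta$ in the span of the $\beta_j$ satisfies
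\[
c_0\norm{\beta-P\beta}^2\leq\calE(\beta,\beta)\leq\frac{c_0}{2}\norm{\beta}^2,
\]
and hence $\norm{P\beta}^2\geq\norm{\beta}^2/2$. Let $W:\RR^k\to E$ send the $j$-th basis vector to $P\beta_j$. As $\dim E\leq k$, this map is an isomorphism, and $\norm{W^{-1}}\leq\sqrt2$.

It remains to compute $\Delta$ in this basis. Let $\eta\in E$ have norm $1$. We transplant $J_j\eta$ to $Y_{A_j}$, where $\calE(\alpha_j,J_j\eta)=\theta_j\langle\alpha_j,J_j\eta\rangle$. Using \eqref{eq_bochner}, we get
\begin{align*}
\langle(\Delta-\theta_j)P(J_j\alpha_j),\eta\rangle&=\calE(J_j\alpha_j,\eta)-\calE(\alpha_j,J_j\eta)\\
&=\langle dJ_j\otimes\alpha_j,\nabla\eta\rangle-\langle\nabla\alpha_j,dJ_j\otimes\eta\rangle.
\end{align*}
Both $\norm{\nabla\eta}^2$ and $\norm{\nabla\alpha_j}^2$ are at most $c_0+2$, so the right hand side is $O(1/R)$. Therefore $\norm{(\Delta-\theta_j)P\beta_j}=O(1/R)$, and
\[
W^{-1}\circ\Delta|_E\circ W=\mathrm{diag}(t_1,\ldots,t_k)+O(1/R).
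\]
The eigenvalues of the left hand side are $\lambda_1^*(Y_A),\ldots,\lambda_k^*(Y_A)$. The eigenvalues of a $k\times k$ matrix, counted with multiplicity, depend continuously on its entries. So for large $R$ we have $|\lambda_j^*(Y_A)-t_j|<\eps$ for all $j\leq k$.
\end{proof}

\end{document}
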